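\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\cC}{{\mathcal C}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cN}{{\mathcal N}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypotheses}[theorem]{Hypotheses}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\title[Controllability with general memory kernels]{On the controllability of heat and wave equations with general memory kernels: an approach via stationary waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We ask whether a control with moving support can annihilate, at a given time, both the state and the accumulated memory of a heat or wave equation whose kernel is merely smooth. For the heat equation the answer is negative in general, even for kernels arbitrarily close to $e^{-t}$. It is positive for every convolution kernel which is not an exponential on any interval, as soon as the moving support visits every point. For the wave equation, under a geometric control condition, the only obstruction is that the kernel may vanish while some point is being visited. Kernels depending on the space variable are covered when they are analytic in time, and this yields controllability for an open and dense set of smooth kernels. Finally, a completely monotone kernel allows the system to be brought to permanent rest if and only if its relaxation rates satisfy the M\"untz condition.
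\end{abstract}

\maketitle

\section{Introduction}

Diffusion and wave propagation in media with memory lead to the equation
\begin{equation}\label{e:main}
\partial_t^r y-\Delta y+\int_0^t M(t,s,x)\,y(s,x)\,ds=\mathbf 1_O\,u
\qquad\text{in } Q=(0,T)\times\Omega ,
\end{equation}
with $r=1$ and $r=2$, respectively. Here $\Omega\subset\mathbb R^n$ is a bounded connected open set with $C^2$ boundary, and $y=0$ on $\partial\Omega$. The initial state is $y_0\in L^2(\Omega)$ if $r=1$, and $(y_0,y_1)\in H^1_0(\Omega)\times L^2(\Omega)$ if $r=2$. The control $u\in L^2(O)$ acts at time $t$ in the set $\omega(t)=\{x:(t,x)\in O\}$. We usually omit the variable $x$, and denote the memory term by
\[
Z(t)=\int_0^t M(t,s)\,y(s)\,ds .
\]

A fixed control region is of little use. It does not in general steer the heat equation with memory to zero \cite{GI,HP,space}, nor does it bring hyperbolic equations with memory to rest \cite{IP}. Moreover, a solution which vanishes at time $T$ is at once set in motion again, unless $Z(T)=0$. Following Chaves-Silva, Zhang and Zuazua \cite{CZZ}, one therefore lets $\omega(t)$ move, and calls \eqref{e:main} \emph{memory-type null controllable} if for every initial state there is $u\in L^2(O)$ such that
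\begin{equation}\label{e:goal}
y(T)=0,\qquad \partial_t^{r-1}y(T)=0,\qquad Z(T)=0 .
\end{equation}

The closest earlier results are the following.
\begin{enumerate}
\item[i)] For $r=1$, property \eqref{e:goal} was obtained for exponential convolution kernels and their products with polynomials \cite{CRZ,CZZ}; analytic kernels are treated by L\"u, Zhang and Zuazua \cite{LZZ25}. The equation is rewritten as a heat equation coupled with ordinary differential equations, to which the Carleman estimates of \cite{CRZ} are applied. These estimates require that $\omega(t)$ cover $\overline\Omega$, and impose further conditions on its complement.
\item[ii)] For $r=1$ and the single constraint $y(T)=0$, Wang, Zhang and Zuazua \cite{WZZ22,WZZ24} isolated the non-propagating part of the flow and found the sharp geometric condition. Their kernels are analytic convolution kernels.
\item[iii)] For $r=2$, property \eqref{e:goal} is proved in \cite{LZZ17} under a moving geometric control condition, for kernels which are independent of $x$ and subject to nonvanishing assumptions.
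\end{enumerate}

Our concern is the problem that these works leave open: \emph{does memory-type null controllability hold for general smooth kernels?} For the wave equation it is stated as an open problem in \cite{LZZ25}. For the heat equation we know of no result on \eqref{e:goal} for general non-analytic kernels.

The approach comes from the work of Bucci and Pandolfi \cite{BP} on the regularity of the Moore-Gibson-Thompson equation. They embed that equation in a class of equations with memory carrying an affine term $F(t)\xi$, solve these as Volterra perturbations of the memoryless equation, and integrate by parts in time. This brings out a \emph{stationary wave}, a function of $t$ times a function of $x$, which does not propagate. Now, the adjoint of our control problem,
\begin{equation}\label{e:adjoint}
(-\partial_t)^r\varphi-\Delta\varphi+\int_t^T M(\tau,t)\varphi(\tau)\,d\tau=M(T,t)\,\xi ,
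\end{equation}
has just this structure, $\xi$ being the multiplier of the constraint $Z(T)=0$. Set
\[
k_0(s,x)=M(T,s,x),\qquad k_1(s,x)=(\partial_tM)(T,s,x).
\]
The stationary wave produced by $\xi$ has time profile $k_0$. When $r=1$, the final datum of $\varphi$ leaves a second stationary wave behind. Its leading term can be cancelled by $\xi$, and what survives has profile $k_1$. Since neither wave moves, the control has to tell them apart at each point, during the time it spends there. Our proofs carry out this plan on the side of the controlled equation.

\subsection{Main results: synopsis}
Let $A=-\Delta$ with Dirichlet boundary conditions. Let $X_\sigma=\mathcal D(A^{\sigma/2})$ for $\sigma\ge0$, and let $X_{-\sigma}$ be its dual. Thus $X_0=L^2(\Omega)$, $X_1=H^1_0(\Omega)$ and $X_2=H^2(\Omega)\cap H^1_0(\Omega)$. We write
\[
\cC=C^2(\overline\Omega),\qquad \cK=C^4([0,T]^2;\cC).
\]
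Functions are real valued. The set $O$ is always relatively open in $(0,T)\times\overline\Omega$, and $O_x=\{t:(t,x)\in O\}$ is the set of times at which $x$ is visited. We say that functions $F_1,\dots,F_p$ of $(t,x)$ are \emph{independent along $O$} if, for every $x\in\overline\Omega$, the functions $F_i(\cdot,x)$ are linearly independent on $O_x$.

\begin{hypotheses}\label{h:main}
i) $M\in\cK$. \ ii) $O_x\neq\emptyset$ for every $x\in\overline\Omega$. \ iii) If $r=2$, there is a compact set $K\subset O$ such that the solutions of $p''+Ap=0$ with data in $X_0\times X_{-1}$ satisfy
\begin{equation}\label{e:obs}
\|p(0)\|_{X_0}^2+\|p'(0)\|_{X_{-1}}^2\le C\iint_K|p|^2\,dx\,dt .
\end{equation}
\end{hypotheses}

Condition iii) concerns the equation without memory. Suppose that $\partial\Omega$ is smooth and has no contact of infinite order with its tangents. By \cite{LLTT}, the observability inequality then holds on every relatively open subset of $(0,T')\times\overline\Omega$, $T'<T$, which is met by all generalized rays. The rays form a compact family, so that iii) holds whenever each of them meets $O$.

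We distinguish two situations:
\begin{itemize}
\item[(A)] $M$ does not depend on $x$, and $\omega(t)\ne\emptyset$ for every $t\in(0,T)$;
\item[(B)] $M$ is analytic in time, that is, it extends holomorphically to a complex neighbourhood of $[0,T]^2$, with values in the complexification of $\cC$.
\end{itemize}

\begin{theorem}[Summary of the results]\label{t:main}
In i)--iii), let Hypotheses~\ref{h:main} hold.
\begin{itemize}
\item[i)] {\rm (Heat equation).} Let $r=1$ and assume {\rm (A)} or {\rm (B)}. If $k_0,k_1$ are independent along $O$, then \eqref{e:main} is memory-type null controllable. More precisely, from any initial state, the controls which vanish near $t=T$ reach exactly the pairs
\[
(y(T),Z(T))\in\{(p,z)\in X_4\times X_2:\ Ap+z\in X_4\}.
\]

\item[ii)] {\rm (Wave equation).} Let $r=2$ and assume {\rm (A)} or {\rm (B)}. If $k_0(\cdot,x)\not\equiv0$ on $O_x$ for every $x\in\overline\Omega$, then from any initial state the triple $(y(T),y'(T),Z(T))$ can be steered to any point of $X_1\times X_0\times X_2$.

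\item[iii)] {\rm (Generic kernels).} For $r=1,2$, equation \eqref{e:main} is memory-type null controllable for all $M$ in an open and dense subset of $\cK$.

\item[iv)] {\rm (Obstructions).} Let $M\in\cK$ and $x_0\in\Omega$. If $r=2$, let $g=k_0$. If $r=1$, let $g=c_0k_0+c_1k_1$ with $c_0,c_1\in\mathbb R$, and assume $(T,x_0)\notin\overline O$. Suppose that
\[
g(t,x_0)=0\ \text{ whenever }(t,x_0)\in\overline O,\qquad g(0,x_0)\neq0 .
\]
Then \eqref{e:main} is not memory-type null controllable.

\item[v)] {\rm (Permanent rest).} Let $r=1,2$ and $M(t,s)=\int e^{-\alpha(t-s)}\,d\mu(\alpha)$, where $\mu$ is a finite positive measure on $[0,\infty)$. Say that a control brings a state to rest if, once the control is extended by zero, $y(t)=0$ for all $t\ge T$. If some nonzero state is brought to rest by a control in $L^2(Q)$, then
\begin{equation}\label{e:muntz}
\operatorname{supp}\mu\ \text{is countable},\qquad
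\sum_{\alpha\in\operatorname{supp}\mu}\frac1{1+\alpha}<\infty .
\end{equation}
Conversely, if \eqref{e:muntz} holds and $O$ contains the graph of a continuous function $\tau\colon\overline\Omega\to(0,T)$, then every state is brought to rest by a control in $L^2(O)$.
\end{itemize}
\end{theorem}

For the heat equation with a convolution kernel, this gives the following answer to the question raised above.

\begin{corollary}\label{c:conv}
Let $r=1$ and consider kernels $M(t-s)$, with $M\in C^4[0,T]$.
\begin{itemize}
\item[a)] Suppose that there is no interval on which $M$ has the form $ce^{at}$, $c,a\in\mathbb R$. Then memory-type null controllability holds whenever all the sets $O_x$ and $\omega(t)$ are nonempty.
\item[b)] Suppose that $(0,x_0)$ and $(T,x_0)$ lie outside $\overline O$ for some $x_0\in\Omega$. Then memory-type null controllability fails for kernels arbitrarily close to $e^{-t}$ in $C^\infty[0,T]$, hence for kernels which are positive, decreasing and convex.
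\end{itemize}
\end{corollary}

\begin{proof}
Here $k_0(s)=M(T-s)$ and $k_1(s)=M'(T-s)$. In a) these functions are independent on every interval, and i) applies. In b), choose $\delta>0$ such that $(t,x_0)\notin\overline O$ for $t<\delta$. Take $M(t)=e^{-t}+\varepsilon\psi(t)$, where $\psi$ is smooth, $\psi=0$ on $[0,T-\delta]$ and $\psi(T)+\psi'(T)\ne0$. For every $\varepsilon\neq0$, iv) applies with $g=k_0+k_1$.
\end{proof}

\begin{remarks}
1. Part a) includes every analytic kernel and every completely monotone kernel of class $C^4$, except the single exponentials. Nothing is required of the complement of $\omega(t)$. The exponentials are controllable in the geometry of \cite{CRZ,CZZ}, and b) shows that they lose this property under arbitrarily small smooth perturbations.

2. If $M(T,0,x)\ne0$ for all $x$, the condition in ii) is also necessary at each $x\in\Omega$, up to the distinction between $O$ and $\overline O$.

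3. Memory-type controllability is strictly weaker than controllability to rest. The kernel $(1+t)^{-1}$ is covered by i) and ii), yet no nonzero state can be brought to rest. The kernel $\sum_k k^{-2}e^{-k^2t}$ satisfies \eqref{e:muntz}. The geometric condition in v) describes an arbitrarily thin wall that sweeps $\Omega$; for $n=1$, an interval that crosses it.

4. We do not classify the degenerate kernels to which neither the sufficient conditions nor iv) apply. For non-analytic kernels that depend on $x$, our controllability result is only the generic one in iii).
\end{remarks}

\subsection{Orientation}
Section~\ref{s:prelim} collects the regularity properties that we need. Section~\ref{s:stationary} contains the identity which expresses the stationary wave, and prepares a compactness-uniqueness argument in the manner of \cite{BLR}. The heat and wave equations are treated in Sections~\ref{s:heat} and~\ref{s:wave}, with any finite number of constraints on the past of the solution. Section~\ref{s:sharp} proves iii) and iv), and Section~\ref{s:rest} proves v). A moment problem used there is solved in Appendix~\ref{a:muntz}.

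\section{Preliminaries on equations with memory}\label{s:prelim}

Multiplication by an element of $\cC$ is bounded on $X_0$, $X_1$ and $X_2$. Consider
\begin{equation}\label{e:abstract}
\partial_t^ry+Ay+Z=f,\qquad f\in L^2(Q).
\end{equation}
By the \emph{data} we mean $f$ together with the initial state. Let $S(t)=e^{-tA}$ if $r=1$, and $S(t)=A^{-1/2}\sin(t\sqrt A)$ if $r=2$. If $y^\flat$ is the solution without memory, then \eqref{e:abstract} is understood as the Volterra equation of the second kind
\[
y(t)+\int_0^tL(t,s)y(s)\,ds=y^\flat(t),\qquad
L(t,s)=\int_s^tS(t-\sigma)M(\sigma,s)\,d\sigma .
\]
Its kernel is strongly continuous on $X_0$, so there is a unique solution in $C([0,T];X_0)$. Since $Z\in C([0,T];X_0)$, this solution inherits the regularity known without memory, with continuous dependence on the data:
\begin{align*}
&y\in C([0,T];X_0)\cap L^2(0,T;X_1)&&\text{if } r=1,\\
&y\in H^1(0,T;X_0)\cap L^2(0,T;X_2)&&\text{if } r=1 \text{ and } y_0\in X_1,\\
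&y\in C([0,T];X_1)\cap C^1([0,T];X_0)&&\text{if } r=2 .
\end{align*}
Put $Y(t)=\int_0^ty(s)\,ds$. Integration of \eqref{e:abstract} gives
\begin{equation}\label{e:Y}
AY(t)=\int_0^t(f-Z)\,ds-\partial_t^{r-1}y(t)+\partial_t^{r-1}y(0),
\end{equation}
whence $Y\in C([0,T];X_2)$. Consequently, for $g\in C^1([0,T];\cC)$,
\begin{equation}\label{e:average}
\int_0^tg\,y\,ds=g(t)Y(t)-\int_0^tg'\,Y\,ds\in X_2 .
\end{equation}
So far only the continuity of $M$ has been used.

The function $Y$ depends boundedly on the data in $C([0,T];X_2)\cap C^1([0,T];X_0)$. By the Arzel\`a-Ascoli theorem, it depends compactly on them in $C([0,T];X_1)$. For $M\in\cK$ the same is true of $Z$, in view of \eqref{e:average}.

\begin{lemma}\label{l:reg}
Let $r=1$, $M\in\cK$, $I=(T-\delta,T)$ and $I'=(T-\delta',T)$, where $0<\delta'<\delta<T$.
\begin{itemize}
\item[a)] If $f|_I\in H^3(I;X_2)$, then $y\in H^3(I';X_4)$.
\item[b)] If $U'\Subset U\subset\Omega$ are balls and $f=0$ on $I\times U$, then $y\in H^3(I';H^4(U'))$.
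\end{itemize}
The corresponding estimates hold with constants that are locally uniform in $M$.
\end{lemma}

\begin{proof}
If $w\in L^2(I;X_0)$ and $w'+Aw\in L^2(I;X_2)$, then maximal regularity and the smoothing effect of $e^{-tA}$ give $w\in H^1(I';X_2)\cap L^2(I';X_4)$. We apply this to $w=\partial_t^ky$ for $k=0,1,2,3$ in turn, shortening the interval a little at each step. We have
\begin{equation}\label{e:Zk}
\partial_t^kZ(t)=\int_0^t\partial_t^kM(t,s)y(s)\,ds+\sum_{j<k}c_{kj}(t)\,\partial_t^jy(t),
\end{equation}
with $c_{kj}\in C([0,T];\cC)$. The integral belongs to $C([0,T];X_2)$ by \eqref{e:average}. The sum is square integrable with values in $X_2$ by the previous steps, which also show that $\partial_t^ky$ is square integrable. This proves a). The proof of b) is the same, with the interior estimates for the heat equation in $H^2$ and $H^4$, and with shrinking balls.
\end{proof}

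\section{The memory as a stationary wave}\label{s:stationary}

By a \emph{weight} we mean an element of $C^2([0,T];\cC)$. The next identity is the transposed form of the integration by parts in \cite{BP}. Up to compact terms, a weighted time average of $y$ at a point sees the control at that point only.

\begin{proposition}\label{p:key}
Let $M\in\cK$ and let $F$ be a weight. The solutions of \eqref{e:abstract} satisfy
\begin{equation}\label{e:key}
A\int_0^TFy\,dt=\int_0^TFf\,dt+F(0)\,\partial_t^{r-1}y(0)-F(T)\,\partial_t^{r-1}y(T)+\mathcal R ,
\end{equation}
where $\mathcal R\in X_0$ is a compact linear function of the data.
\end{proposition}

\begin{proof}
Apply $A$ to \eqref{e:average}, with $g=F$ and $t=T$, and insert \eqref{e:Y}. This gives \eqref{e:key} with
\[
\mathcal R=[A,F(T)]Y(T)-\int_0^T[A,F']Y\,dt-\int_0^TFZ\,dt+\int_0^TF'\,\partial_t^{r-1}y\,dt .
\]
The commutators are bounded from $X_1$ to $X_0$. Hence the first three terms are compact, by Section~\ref{s:prelim}. If $r=1$, the last term is bounded in $X_2$ by \eqref{e:average}. If $r=2$, it is bounded in $X_1$ after one more integration by parts.
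\end{proof}

For $h>0$, let $O_h$ be the set of points of $O$ whose distance from $([0,T]\times\overline\Omega)\setminus O$ exceeds $h$. These sets are relatively open, lie in $\{h<t<T-h\}$, and increase to $O$ as $h\downarrow0$.

\begin{lemma}\label{l:dual}
Let the weights $F_1,\dots,F_p$ be independent along $O$. Then there are $h_0>0$ and weights $E_1,\dots,E_p$, supported in $O_{h_0}$, such that
\[
\int_0^TE_j(t,x)F_i(t,x)\,dt=\delta_{ij}\qquad\text{for all }x\in\overline\Omega .
\]
In particular, the map $\Lambda_0f=\big(\int_0^TF_if\,dt\big)_{i\le p}$ from $L^2(O_{h_0})$ to $X_0^p$ has the bounded right inverse $R_0z=\sum_jE_jz_j$.
\end{lemma}

\begin{proof}
For each $x$ there are $t_1,\dots,t_p\in O_x$ with $\det(F_i(t_l,x))\ne0$, and the same times serve for all nearby points. As $\overline\Omega$ is compact, there is a smooth $a\ge0$, supported in some $O_{h_0}$, such that the matrix $\Gamma_{ij}(x)=\int_0^TaF_iF_j\,dt$ is positive definite for every $x\in\overline\Omega$. Its inverse has entries in $\cC$. Take $E_j=a\sum_l(\Gamma^{-1})_{jl}F_l$.
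\end{proof}

\subsection{Unreachable directions}
Let $\cH$ be a finite product of spaces $X_\sigma$. Let $\Lambda$ be a linear map into $\cH$, defined on the functions $f\in L^2(Q)$ which vanish near $t=T$, and bounded on $L^2((0,T-h)\times\Omega)$ for each $h>0$. For $\xi\in\cH$, define $\varphi_\xi\in L^2_{\rm loc}([0,T);X_0)$ by
\begin{equation}\label{e:phi}
\langle\Lambda f,\xi\rangle_{\cH}=\int_0^T(f,\varphi_\xi)_{X_0}\,dt ,
\end{equation}
and put $\cN=\{\xi\in\cH:\ \varphi_\xi=0\text{ on }O\}$.

\begin{lemma}\label{l:invisible}
Suppose that $\Lambda(L^2(O_{h_0}))$ is closed and of finite codimension for some $h_0>0$.
\begin{itemize}
\item[a)] For all small $h$, $\Lambda(L^2(O_h))=\cN^\perp$.
\item[b)] Suppose also that $\Lambda$ commutes with the bounded functions of $A$, and that $\omega(t)\neq\emptyset$ for all $t\in(0,T)$. If $\cN\ne\{0\}$, then there is $\xi\ne0$ such that $\varphi_\xi=0$ on $Q$.
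\end{itemize}
\end{lemma}

\begin{proof}
For $h\le h_0$ the space $\Lambda(L^2(O_h))$ is closed and of finite codimension. Its orthogonal complement is $\cN_h=\{\xi:\varphi_\xi=0\text{ on }O_h\}$. These finite dimensional spaces decrease to $\cN$ as $h\downarrow0$. Hence $\cN_h=\cN$ for small $h$, which proves a).

Fix such an $h$, and let $C(\rho)=\cos(\rho\sqrt A)$. In case b) we have $\varphi_{C(\rho)\xi}(t)=C(\rho)\varphi_\xi(t)$. The cosine operator propagates supports with speed at most one. Therefore
\[
C(\rho)\cN\subset\cN_h=\cN\qquad\text{for }|\rho|<h .
\]
These commuting selfadjoint operators have a common eigenvector $\xi\in\cN$. The function $\rho\mapsto\cos(\rho\sqrt\lambda)$ on $(-h,h)$ determines $\lambda$, so all the components of $\xi$ lie in one eigenspace of $A$. Then $\varphi_\xi(t)$ lies in that eigenspace as well, and is real analytic in $\Omega$. For almost every $t$ it vanishes on the nonempty open set $\omega(t)\cap\Omega$, and hence everywhere.
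\end{proof}

\begin{remark}
Invariance under the Laplacian is a familiar substitute for invariance under time translations in the control of equations with memory; cf.~\cite{Pandolfi,LZZ17}. With the cosine operator, no regularity of the elements of $\cN$ has to be proved.
\end{remark}

When weights are present, conditions (A) and (B) are understood to include them. In case (A) they do not depend on $x$, and in case (B) they are analytic in time.

\section{Controllability for the heat equation with memory}\label{s:heat}

Let $r=1$. If $f$ vanishes near $t=T$, Lemma~\ref{l:reg} shows that $y(T)$, $y'(T)$ and $y''(T)$ belong to $X_4$. The equation and its time derivative give
\begin{equation}\label{e:atT}
-A\,\partial_t^dy(T)=\int_0^Tk_d\,y\,dt+\partial_t^{d+1}y(T)+d\,M(T,T)y(T),\qquad d=0,1 .
\end{equation}

\begin{theorem}\label{t:heat}
Let $M\in\cK$, $m\ge0$ and $d\in\{0,1\}$. Let $F_1,\dots,F_m$ be weights, and put $F_{m+1}=k_d$. Assume that $F_1,\dots,F_{m+1}$ are independent along $O$, and that {\rm (A)} or {\rm (B)} holds. Then there is $h>0$ such that, for every $y_0\in X_0$, the map
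\begin{equation}\label{e:target}
u\longmapsto\Big(\int_0^TF_1y\,dt,\ \dots,\ \int_0^TF_my\,dt,\ -A\,\partial_t^dy(T)\Big)
\end{equation}
sends $L^2(O_h)$ onto $\cH=X_2^{m+1}$.
\end{theorem}

\begin{proof}
\textbf{0. Outline.} The vector \eqref{e:target} lies in $\cH$ for every $y_0\in X_0$, by \eqref{e:average} and Lemma~\ref{l:reg}. We may thus take $y_0=0$. Let $\Lambda f$ be the vector \eqref{e:target} associated with the right hand side $f$. We first show that Lemma~\ref{l:invisible} applies, and then that $\cN=\{0\}$.

\smallskip
\noindent\textbf{1. Finite codimension.} Take $h_0$ from Lemma~\ref{l:dual}, with $p=m+1$. On $L^2(O_{h_0})$, the maps $f\mapsto\partial_t^jy(T)$, $j\le2$, are bounded into $X_4$ and hence compact into $X_2$. By \eqref{e:atT} and \eqref{e:key}, the operator $A\Lambda-\Lambda_0$ is compact into $X_0^{m+1}$. So $A\Lambda R_0$ is a compact perturbation of the identity, and $\Lambda(L^2(O_{h_0}))$ is closed and of finite codimension.

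\smallskip
\noindent\textbf{2. A formula for $\varphi_\xi$.} For $0\le s<T$ and $v\in X_0$, let $y(\cdot\,;s,v)$ solve
\begin{equation}\label{e:started}
y'+Ay+\int_s^tM(t,\sigma)y(\sigma)\,d\sigma=0\quad(t>s),\qquad y(s)=v .
\end{equation}
Extend it by zero to $t<s$, and let $G(s)v$ be the corresponding vector \eqref{e:target}. By Section~\ref{s:prelim}, applied on $(s,T)$, the function $s\mapsto G(s)v$ is locally bounded in $\cH$. It is continuous in $X_{-4}^{m+1}$, because $y'(T)=-Ay(T)-Z(T)$. Hence it is weakly continuous in $\cH$.

For $a\in C_c(0,T)$, the solution with right hand side $a(t)v$ is $\int a(s)y(\cdot\,;s,v)\,ds$. Thus \eqref{e:phi} yields
\begin{equation}\label{e:G}
(v,\varphi_\xi(s))_{X_0}=\langle G(s)v,\xi\rangle_{\cH}\qquad\text{for a.e. }s\in(0,T).
\end{equation}

\smallskip
\noindent\textbf{3. If $\varphi_\xi=0$ on $Q$, then $\xi=0$.} Let $Av=\lambda v$, and regard \eqref{e:started} as an equation in $X_2$. There $M$ is bounded, and $-A$ generates a strongly continuous semigroup, with domain $X_4$. Since $y(s)=v$ and $y'(s)=-\lambda v$ belong to $X_4$, we may differentiate the equation twice, and
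\[
y''(s)=\lambda^2v-M(s,s)v\in X_2 .
\]
By \eqref{e:Zk} and Gronwall's inequality, $y$, $y'$ and $y''$ are bounded in $C([s,T];X_2)$, uniformly in $s$.

It follows from \eqref{e:atT} that $G(s)v$ stays bounded in $\cH$ as $s\uparrow T$. Moreover, $\partial_t^dy(T)\to(-\lambda)^dv$ in $X_2$. Therefore
\[
G(s)v\rightharpoonup\big(0,\dots,0,(-\lambda)^{d+1}v\big)\qquad\text{in }\cH .
\]
By \eqref{e:G}, $\xi_{m+1}$ is orthogonal to every eigenfunction, and so $\xi_{m+1}=0$.

The functional \eqref{e:phi} now reduces to $\sum_{i\le m}\langle\int_0^T F_iy\,dt,\xi_i\rangle_{X_2}$. This expression is continuous on $L^2(Q)$ and vanishes on a dense subspace, so it vanishes for every $f\in L^2(Q)$. For $v\in X_2$ and $j\le m$, the function $y=E_jv$ solves \eqref{e:abstract} with zero initial state and some $f\in L^2(Q)$. Hence $\langle v,\xi_j\rangle_{X_2}=0$, and $\xi=0$.

\smallskip
\noindent\textbf{4a. Case (A).} The map $\Lambda$ commutes with the bounded functions of $A$. Lemma~\ref{l:invisible}\,b) and Step~3 give $\cN=\{0\}$.

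\smallskip
\noindent\textbf{4b. Case (B).} We claim that $s\mapsto G(s)v$ is analytic on $(0,T)$ when $v\in X_1$. We use the parameter trick of \cite{Angenent}. Let $\tau$ be near $T$ and $\ell=\tau-s$. The function $w(\theta)=y(s+\ell\theta;s,v)$ solves
\[
w'+\ell Aw+\ell^2\int_0^\theta M(s+\ell\theta,s+\ell\theta')\,w(\theta')\,d\theta'=0,\qquad w(0)=v .
\]
The two left hand sides define an operator
\[
H^1(0,1;X_0)\cap L^2(0,1;X_2)\longrightarrow L^2(0,1;X_0)\times X_1
\]
which is invertible, by Section~\ref{s:prelim}, and depends analytically on $(s,\tau)$. Hence $w$ depends analytically on $(s,\tau)$, with values in $L^2(0,1;X_2)$.

Consequently the integrals $\int_s^TF_iy\,dt$, $i\le m+1$, are analytic in $s$ with values in $X_2$. Likewise $\int_s^\tau y\,dt=\ell\int_0^1w\,d\theta$ is analytic in $(s,\tau)$ with values in $X_2$. Its derivatives in $\tau$ at $\tau=T$ are the vectors $\partial_t^jy(T)$. The claim follows from \eqref{e:atT}.

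Now let $\xi\in\cN$. Every point of $\Omega$ has a neighbourhood $U$ such that $J\times U\subset O$ for some open interval $J$. For $v\in C_c^\infty(U)$, the analytic function \eqref{e:G} vanishes on $J$, and therefore on $(0,T)$. Thus $\varphi_\xi=0$ on $Q$, and $\xi=0$ by Step~3.

\smallskip
In both cases, Lemma~\ref{l:invisible}\,a) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}\,i)]
Take $m=d=1$ and $F_1=k_0$. The vector \eqref{e:target} is $\big(Z(T),\,A(Ay(T)+Z(T))\big)$, and it ranges over all of $X_2\times X_2$.
\end{proof}

The choice $m=d=0$ shows that $y(T)$ alone can be steered to any point of $X_4$, provided $k_0\not\equiv0$ on each $O_x$. For analytic convolution kernels, this is the situation studied in \cite{WZZ24}.

MacCamy's trick \cite{MacCamy}, which is also the first step in \cite{BP}, extends Theorem~\ref{t:heat} to memory acting on the Laplacian.

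\begin{corollary}
Let $N\in C^5[0,T]$, and let $R+N*R=N$, where $*$ denotes convolution on $(0,t)$. Suppose that $R$ has the form $ce^{at}$ on no interval, and that all the sets $O_x$ and $\omega(t)$ are nonempty. Then for every $y_0\in X_0$ there is $u\in L^2(O)$ such that the solution of
\[
y'+A(y+N*y)=\mathbf 1_Ou,\qquad y(0)=y_0,
\]
satisfies $y(T)=(N*y)(T)=0$.
\end{corollary}

\begin{proof}
Put $w=y+N*y$, so that $y=w-R*w$ and $N*y=R*w$. Then
\[
w'+Aw-R(0)w-R'*w=\mathbf 1_Ou .
\]
The function $e^{-R(0)t}w$ solves \eqref{e:main}, with control $e^{-R(0)t}u$ and kernel $-R'(t-s)e^{-R(0)(t-s)}$. Apply Theorem~\ref{t:heat} with $d=0$, $m=1$ and $F_1(s)=R(T-s)e^{R(0)s}$. This gives $w(T)=(R*w)(T)=0$.
\end{proof}

\section{Controllability for the wave equation with memory}\label{s:wave}

For $r=2$ the final state is carried by travelling waves, and the profile $k_1$ plays no role. Assertion ii) of Theorem~\ref{t:main} is the case $m=1$, $F_1=k_0$ of the following result.

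\begin{theorem}\label{t:wave}
Let $r=2$, and assume Hypotheses~\ref{h:main}. Let the weights $F_1,\dots,F_m$ be independent along $O$, and let {\rm (A)} or {\rm (B)} hold. Then there is $h>0$ such that, for every initial state, the map
\begin{equation}\label{e:target2}
u\longmapsto\Big(y(T),\ y'(T),\ \int_0^TF_1y\,dt,\ \dots,\ \int_0^TF_my\,dt\Big)
\end{equation}
sends $L^2(O_h)$ onto $\cH=X_1\times X_0\times X_2^m$.
\end{theorem}

\begin{proof}
We may again take the initial state to be zero. Then \eqref{e:target2} defines a bounded operator $\Lambda\colon L^2(Q)\to\cH$.

\smallskip
\noindent\textbf{1. Finite codimension.} Let $Wf\in X_1\times X_0$ be the final state of the wave equation without memory. We have $(y(T),y'(T))=Wf-WZ$, and $f\mapsto WZ$ is compact. Apply $A$ to the $i$-th integral in \eqref{e:target2}, and add $F_i(T)y'(T)$ to it. By \eqref{e:key}, this invertible change of the target turns $\Lambda$ into a compact perturbation of $(W,\Lambda_0)$.

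Take $h_0$ as in Lemma~\ref{l:dual}, and so small that $K\subset O_{h_0}$. Choose a continuous $a\ge0$, supported in $O_{h_0}$, with $a=1$ on $K$. The operator $W^*$ is an isomorphism onto the space of free waves with data in $X_0\times X_{-1}$. By \eqref{e:obs}, $WaW^*$ is invertible. Thus $R_1=aW^*(WaW^*)^{-1}$ is a right inverse of $W$, with values in $L^2(O_{h_0})$.

The operator $\Lambda_0R_1$ is compact. Indeed, for $b\in C^1[0,T]$ the map $p\mapsto\int_0^Tb\,p\,dt$ sends these free waves boundedly into $X_1$. Moreover, each $aF_i$ is a uniform limit of finite sums of products $b(t)c(x)$ with $c$ continuous. Therefore
\[
\begin{pmatrix}W\\ \Lambda_0\end{pmatrix}\begin{pmatrix}R_1&R_0\end{pmatrix}
=\begin{pmatrix}I&WR_0\\ \Lambda_0R_1&I\end{pmatrix}
\]
is a compact perturbation of an invertible operator, and Lemma~\ref{l:invisible} applies.

\smallskip
\noindent\textbf{2. The adjoint equation.} Let $\xi\in\cN$ and $\varphi=\varphi_\xi\in L^2(Q)$. The last $m$ components of $\xi$ define functionals $\eta_1,\dots,\eta_m\in X_{-2}$. Put
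\[
Z^*(s)=\int_s^TM(t,s)\varphi(t)\,dt .
\]
Every $y\in C_c^2((0,T);X_2)$ solves \eqref{e:abstract} for some $f\in L^2(Q)$, and \eqref{e:phi} becomes
\begin{equation}\label{e:weak}
\int_0^T(y''+Ay,\varphi)\,dt+\int_0^T(y,Z^*)\,dt=\sum_i\Big\langle\int_0^TF_iy\,dt,\eta_i\Big\rangle .
\end{equation}
Take $y=E_jv$ with $v\in X_2$. The first integral vanishes, since $E_j$ is supported in $O$. Hence
\begin{equation}\label{e:eta}
\eta_j=\int_0^TE_jZ^*\,dt\in X_0 .
\end{equation}

Suppose that $\varphi=0$ on $Q$. Then every $\eta_j$ vanishes. Using \eqref{e:phi} with $y=t^2v+t^3w$, where $v,w\in X_2$, we see that the first two components of $\xi$ vanish too. Thus $\varphi=0$ implies $\xi=0$. In case (A), Lemma~\ref{l:invisible} now finishes the proof.

\smallskip
\noindent\textbf{3. Case (B).} We deduce the analyticity of $\varphi$ in time from the observability inequality; see \cite{LL} for this principle in a nonlinear setting. By \eqref{e:weak} and \eqref{e:eta},
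\[
\varphi''+A\varphi=g:=\sum_iF_i\eta_i-Z^*\in H^1(0,T;X_0).
\]
Let $T'\le T$ be close to $T$. Suppose that $q$ and $q''+Aq$ are square integrable on $(0,T')\times\Omega$, and that $q=0$ on $K$. Subtracting the Duhamel term from $q$ leaves a square integrable free wave, whose data therefore lie in $X_0\times X_{-1}$. So \eqref{e:obs} gives
\[
\|q\|_{L^2((0,T')\times\Omega)}\le C\,\|q''+Aq\|_{L^2((0,T')\times\Omega)},
\]
with $C$ independent of $T'$.

If $\varphi\in H^{k-1}(0,T;X_0)$, then $g\in H^k(0,T;X_0)$. The difference quotients in time of $\partial_t^{k-1}\varphi$ vanish on $K$ for small increments, because $\varphi=0$ on $O$. By induction, $\varphi$ is smooth in time and
\[
\|\partial_t^k\varphi\|_{L^2(Q)}\le C\|\partial_t^kg\|_{L^2(Q)}\qquad\text{for all }k,
\]
with the same constant $C$. On the other hand,
\[
\partial_s^kZ^*(s)=\int_s^T\partial_s^kM(t,s)\varphi(t)\,dt
-\sum_{j<k}\frac{d^j}{ds^j}\Big[(\partial_s^{k-1-j}M)(s,s)\,\varphi(s)\Big].
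\]
Put $b_k=\|\partial_t^k\varphi\|_{L^2(Q)}/k!$. Use Leibniz's rule, Cauchy's estimates for $M$ and $F_i$, and the bound $(k-1-j)!\,j!/k!\le1/k$. We obtain constants $C_1,\rho\ge1$ such that
\[
\rho^{-k}b_k\le C_1\Big(1+\sum_{l<k}\rho^{-l}b_l\Big)\qquad\text{for all }k\ge0 .
\]
Hence $b_k\le C_1\rho^k(1+C_1)^k$, and $\varphi$ is analytic in time with values in $X_0$.

Every point of $\Omega$ has a neighbourhood on which $\varphi$ vanishes during some time interval. So $\varphi=0$ on $Q$, and $\xi=0$ by Step~2. Lemma~\ref{l:invisible}\,a) concludes the proof.
\end{proof}

\section{Generic kernels and lack of controllability}\label{s:sharp}

\begin{proof}[Proof of Theorem~\ref{t:main}\,iii)]
Let $\Lambda_M$ be the operator $\Lambda$ of the two previous sections, with $m=1$, $F_1=k_0$, and $d=1$ if $r=1$. Consider the set of those $M\in\cK$ for which $\Lambda_M$ maps some $L^2(O_h)$ onto $\cH$. All its elements are memory-type null controllable.

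This set is dense. Approximate a given kernel in $\cK$ by a polynomial $P(t,s)$ with coefficients in $\cC$, for instance a Bernstein polynomial. Add $\varepsilon(t-s)^N$, with $N>1+\deg P$ and $\varepsilon\ne0$ small. At every $x$, the resulting $k_0$ and $k_1$ are polynomials of degrees exactly $N$ and $N-1$. They are thus independent along $O$, and (B) holds.

The set is also open. Since surjectivity is an open condition, it suffices to show that $\Lambda_M$ depends continuously on $M$, in the operator norm on $L^2(O_h)$. Let $y$ and $\tilde y$ correspond to the same control and to the kernels $M$ and $\tilde M$. Then $y-\tilde y$ solves \eqref{e:abstract} with right hand side $\int_0^t(\tilde M-M)(t,s)\tilde y(s)\,ds$. For $\tilde M$ near $M$, this function is bounded in $L^2(Q)$ by $C\|M-\tilde M\|_{\cK}\|u\|$. If $r=1$, the same bound holds in $H^3(T-h/2,T;X_2)$, by \eqref{e:Zk} and Lemma~\ref{l:reg}. Continuity follows from \eqref{e:Y}, \eqref{e:average} and Lemma~\ref{l:reg}\,a).
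\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}\,iv)]
Suppose that \eqref{e:main} is memory-type null controllable. For $v\in X_0$, take the initial state $v$ if $r=1$, and $(0,v)$ if $r=2$. The control of least norm that achieves \eqref{e:goal} is linear in $v$. By the closed graph theorem, $\|u\|\le C_0\|v\|$.

We claim that, for some ball $U'$ centred at $x_0$, the map
\begin{equation}\label{e:claim}
v\longmapsto\Big(A\int_0^Tg\,y\,dt\Big)\Big|_{U'}
\end{equation}
is compact from $X_0$ to $L^2(U')$. If $r=2$, this map is zero, because $Z(T)=0$. Let $r=1$. Since $(T,x_0)\notin\overline O$, Lemma~\ref{l:reg}\,b) applies, and $v\mapsto y''(T)$ is bounded into $H^4(U')$ for a small ball $U'$. In this ball, the equation and \eqref{e:goal} give $y'(T)=0$. The differentiated equation then gives $y''(T)=-\int_0^Tk_1y\,dt$. Therefore
\[
\int_0^Tg\,y\,dt=-c_1\,y''(T)\qquad\text{in }U' .
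\]
So \eqref{e:claim} is bounded into $H^2(U')$, and the claim follows.

By \eqref{e:key} and \eqref{e:goal}, the map
\[
v\longmapsto g(0)\,v+\int_0^Tg\,\mathbf 1_Ou\,dt
\]
is then compact into $L^2(U')$ as well. Let $\varepsilon>0$. As $g$ is continuous and $\overline O$ is compact, there is a ball $U''\subset U'$ centred at $x_0$ such that, for $x\in U''$,
\[
|g(0,x)|\ge\tfrac12|g(0,x_0)|,\qquad |g(t,x)|\le\varepsilon\quad\text{for }t\in O_x .
\]
Let $v$ run through an orthonormal sequence supported in $U''$, and take norms in $L^2(U'')$. In the limit,
\[
\tfrac12|g(0,x_0)|\le\varepsilon\sqrt T\,C_0 .
\]
Since $\varepsilon$ is arbitrary, this contradicts $g(0,x_0)\ne0$.
\end{proof}

\section{Controllability to rest}\label{s:rest}

In this section $M(t)=\int e^{-\alpha t}\,d\mu(\alpha)$ is a convolution kernel. It need only be continuous at $t=0$, which suffices for \eqref{e:Y} and \eqref{e:average}.

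Arguments with entire functions, like the one in Step~1 below, appear in \cite{IP}. Finite sums of exponentials, with controls acting in the whole domain, are treated in \cite{RS}. Approximate controllability with infinitely many relaxation rates is studied in \cite{MRR}.

\begin{proof}[Proof of Theorem~\ref{t:main}\,v)]
\textbf{1. Necessity.} Suppose that a nonzero state is brought to rest. For some eigenfunction $e$ of $A$, the function $a(t)=(y(t),e)$ is not identically zero. It vanishes for $t\ge T$. Put
\[
\Phi(z)=\int_0^Te^{-z(T-s)}a(s)\,ds .
\]
For $t>T$, the equation gives $\int e^{-\alpha(t-T)}\Phi(\alpha)\,d\mu(\alpha)=0$. By uniqueness for the Laplace transform and the continuity of $\Phi$, we have $\Phi=0$ on $\operatorname{supp}\mu$.

Now $\Phi$ is entire, not identically zero, and bounded in the right half-plane. It has finitely many zeros in $[0,1]$, and its positive zeros satisfy the Blaschke condition $\sum\alpha/(1+\alpha^2)<\infty$. This proves \eqref{e:muntz}.

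\smallskip
\noindent\textbf{2. Sufficiency.} Choose $\varepsilon>0$ such that $O$ contains all points $(t,x)$ with $x\in\overline\Omega$ and $|t-\tau(x)|\le4\varepsilon$. Take a finite smooth partition of unity $(\chi_j)$ on $\overline\Omega$, and values $t_j$ of $\tau$, such that $|\tau-t_j|<\varepsilon$ on $\operatorname{supp}\chi_j$. Let $\theta_j(t)$ be smooth, equal to $1$ for $t\le t_j-\varepsilon$ and to $0$ for $t\ge t_j$. Put $J_j=(t_j+\varepsilon,t_j+2\varepsilon)$.

Lemma~\ref{l:moment} provides functions $\beta_j(t,s)$, of class $C^1$ in $s\in[0,t_j]$ with values in $H^2_0(J_j)$, such that
\[
\int_{J_j}e^{\alpha t}\beta_j(t,s)\,dt=e^{\alpha s}\qquad\text{for all }\alpha\in\operatorname{supp}\mu .
\]
Let $y^0$ be the uncontrolled solution. Define
\[
b_j(t)=\int_0^{t_j}\beta_j(t,s)\,\theta_j(s)\,y^0(s)\,ds,\qquad
w_j=\theta_jy^0-b_j,\qquad y=\sum_j\chi_jw_j ,
\]
where $b_j$ is extended by zero outside $J_j$. Integrating by parts as in \eqref{e:average}, we get $b_j\in H^2_0(J_j;X_2)$. By construction, $\int_0^Te^{\alpha t}w_j(t)\,dt=0$ on $\operatorname{supp}\mu$. Consequently,
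\begin{equation}\label{e:wiped}
w_j(t)=0\quad\text{and}\quad(M*w_j)(t)=0\qquad\text{for }t\ge t_j+2\varepsilon .
\end{equation}

The function $y$ has the prescribed initial state and vanishes for $t\ge T$. Set $u=\partial_t^ry+Ay+M*y$. This function is square integrable. Indeed, $(\partial_t^r+A)y^0=-M*y^0$, and the commutators with $\chi_j\theta_j$ involve only $y^0$, $\nabla y^0$ and $\partial_t^{r-1}y^0$.

In the region $t<\tau(x)-2\varepsilon$ we have $y=y^0$. This region contains the past of each of its points, so $u=0$ there. In the region $t>\tau(x)+3\varepsilon$ we have $u=0$ by \eqref{e:wiped}. Hence $u$ is supported in $O$.
\end{proof}

\appendix
\section{Solution of the moment problem}\label{a:muntz}

We use two inequalities of Borwein and Erd\'elyi; see \cite{BE97} and \cite[Chapter~4]{BE95}. Let $1\le\lambda_1<\lambda_2<\cdots$ satisfy $\sum1/\lambda_k<\infty$, and let $0<\eta<1$. There is a constant $c$, depending only on $\eta$ and on the sequence, such that every $q\in\operatorname{span}\{1,x^{\lambda_1},x^{\lambda_2},\dots\}$ satisfies
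\begin{equation}\label{e:BE}
\sup_{[0,\varrho]}|q|\le c\,\sup_E|q|,\qquad
\sup_{[0,1-\eta]}|q'|\le c\,\sup_{[0,1]}|q| .
\end{equation}
In the first inequality, $0<\varrho<1$ and $E\subset[\varrho,1]$ is any set of Lebesgue measure at least $\eta$. No gap condition on the exponents is needed.

\begin{lemma}\label{l:moment}
Let $\mathcal S\subset[0,\infty)$ be a countable set with $\sum_{\alpha\in\mathcal S}(1+\alpha)^{-1}<\infty$. Let $0<t_0<t_1<t_2$ and $J=(t_1,t_2)$. There is a function $\beta(t,s)$, of class $C^1$ in $s\in[0,t_0]$ with values in $H^2_0(J)$, such that
\[
\int_Je^{\alpha t}\beta(t,s)\,dt=e^{\alpha s}\qquad\text{for all }\alpha\in\mathcal S,\ s\in[0,t_0].
\]
\end{lemma}

\begin{proof}
Enlarging $\mathcal S$ if necessary, we may assume that it is infinite. Choose distinct positive numbers $\gamma_1,\gamma_2\notin\mathcal S$. Let $\mathcal P$ be the span of the functions $e^{\alpha t}$ with $\alpha\in\mathcal S\cup\{\gamma_1,\gamma_2\}$.

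For $p\in\mathcal P$, write $e^{t-t_2}p(t)=q(e^{t-t_2})$. Then $q$ is a combination of the powers $x^{\alpha+1}$. Let $\varrho=e^{t_1-t_2}$. By Chebyshev's inequality, $|q|\le C\|p\|_{L^2(J)}$ on at least half of $[\varrho,1]$. The first inequality in \eqref{e:BE} gives a bound of the same form on $[0,\varrho]$. Rescale the second inequality, and apply it in turn to $q$, $xq'$, $x(xq')'$, and so on. We obtain
\begin{equation}\label{e:derivatives}
\sup_{[0,t_0]}|p^{(l)}|\le C\,\|p\|_{L^2(J)},\qquad 0\le l\le4,\quad p\in\mathcal P .
\end{equation}

By the Riesz theorem, there is a unique $\beta^0(\cdot,s)$ in the closure of $\mathcal P$ in $L^2(J)$ such that
\[
\int_J\beta^0(t,s)\,p(t)\,dt=\big((\partial-\gamma_1)(\partial-\gamma_2)p\big)(s)\qquad\text{for all }p\in\mathcal P .
\]
By \eqref{e:derivatives}, it is of class $C^1$ in $s$, with values in $L^2(J)$. Let $\beta(\cdot,s)$ solve
\[
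(\partial_t+\gamma_1)(\partial_t+\gamma_2)\beta=\beta^0
\]
with zero Cauchy data at $t_1$. Since $\beta^0$ is orthogonal to $e^{\gamma_1t}$ and $e^{\gamma_2t}$, the Cauchy data at $t_2$ vanish as well. Thus $\beta(\cdot,s)\in H^2_0(J)$. Finally, for $\alpha\in\mathcal S$, integration by parts gives
\[
(\alpha-\gamma_1)(\alpha-\gamma_2)\int_Je^{\alpha t}\beta\,dt=\int_Je^{\alpha t}\beta^0\,dt=(\alpha-\gamma_1)(\alpha-\gamma_2)\,e^{\alpha s}. \qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{Angenent}
{\sc S.B.~Angenent}, Nonlinear analytic semiflows, {\em Proc. Roy. Soc. Edinburgh Sect.~A} {\bf 115} (1990), 91--107.

\bibitem{BLR}
{\sc C.~Bardos, G.~Lebeau and J.~Rauch}, Sharp sufficient conditions for the observation, control, and stabilization of waves from the boundary, {\em SIAM J. Control Optim.} {\bf 30} (1992), 1024--1065.

\bibitem{BE95}
{\sc P.~Borwein and T.~Erd\'elyi}, {\em Polynomials and Polynomial Inequalities}, Springer, New York, 1995.

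\bibitem{BE97}
{\sc P.~Borwein and T.~Erd\'elyi}, Generalizations of M\"untz's theorem via a Remez-type inequality for M\"untz spaces, {\em J. Amer. Math. Soc.} {\bf 10} (1997), 327--349.

\bibitem{BP}
{\sc F.~Bucci and L.~Pandolfi}, On the regularity of solutions to the Moore-Gibson-Thompson equation: a perspective via wave equations with memory, {\em J. Evol. Equ.} {\bf 20} (2020), 837--867.

\bibitem{CRZ}
{\sc F.W.~Chaves-Silva, L.~Rosier and E.~Zuazua}, Null controllability of a system of viscoelasticity with a moving control, {\em J. Math. Pures Appl.} {\bf 101} (2014), 198--222.

\bibitem{CZZ}
{\sc F.W.~Chaves-Silva, X.~Zhang and E.~Zuazua}, Controllability of evolution equations with memory, {\em SIAM J. Control Optim.} {\bf 55} (2017), 2437--2459.

\bibitem{GI}
{\sc S.~Guerrero and O.Yu.~Imanuvilov}, Remarks on non controllability of the heat equation with memory, {\em ESAIM Control Optim. Calc. Var.} {\bf 19} (2013), 288--300.

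\bibitem{HP}
{\sc A.~Halanay and L.~Pandolfi}, Lack of controllability of the heat equation with memory, {\em Systems Control Lett.} {\bf 61} (2012), 999--1002.

\bibitem{IP}
{\sc S.~Ivanov and L.~Pandolfi}, Heat equation with memory: lack of controllability to rest, {\em J. Math. Anal. Appl.} {\bf 355} (2009), 1--11.

\bibitem{LL}
{\sc C.~Laurent and C.~Loyola}, Global propagation of analyticity and unique continuation for semilinear waves, preprint, 2024.

\bibitem{LLTT}
{\sc J.~Le Rousseau, G.~Lebeau, P.~Terpolilli and E.~Tr\'elat}, Geometric control condition for the wave equation with a time-dependent observation domain, {\em Anal. PDE} {\bf 10} (2017), 983--1015.

\bibitem{LZZ17}
{\sc Q.~L\"u, X.~Zhang and E.~Zuazua}, Null controllability for wave equations with memory, {\em J. Math. Pures Appl.} {\bf 108} (2017), 500--531.

\bibitem{LZZ25}
{\sc Q.~L\"u, X.~Zhang and E.~Zuazua}, Null control of heat equations with analytic memory kernels, arXiv:2511.02170, 2025.

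\bibitem{MacCamy}
{\sc R.C.~MacCamy}, A model for one-dimensional, nonlinear viscoelasticity, {\em Quart. Appl. Math.} {\bf 35} (1977), 21--33.

\bibitem{MRR}
{\sc D.~Mitra, M.~Ramaswamy and M.~Renardy}, Approximate controllability results for viscoelastic flows with infinitely many relaxation modes, {\em J. Differential Equations} {\bf 264} (2018), 575--603.

\bibitem{Pandolfi}
{\sc L.~Pandolfi}, {\em Distributed Systems with Persistent Memory. Control and Moment Problems}, Springer, Cham, 2014.

\bibitem{RS}
{\sc I.~Romanov and A.~Shamaev}, Exact controllability of the distributed system, governed by string equation with memory, {\em J. Dyn. Control Syst.} {\bf 19} (2013), 611--623.

\bibitem{WZZ22}
{\sc G.~Wang, Y.~Zhang and E.~Zuazua}, Flow decomposition for heat equations with memory, {\em J. Math. Pures Appl.} {\bf 158} (2022), 183--215.

\bibitem{WZZ24}
{\sc G.~Wang, Y.~Zhang and E.~Zuazua}, Observability for heat equations with time-dependent analytic memory, {\em Arch. Ration. Mech. Anal.} {\bf 248} (2024).

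\bibitem{space}
{\em Lack of null-controllability and of regularizing effect for the heat equation with space-dependent memory}, preprint, arXiv:2612.26463, 2026.

\end{thebibliography}
\end{document}
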